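\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Imin}{\ensuremath{\mathrm{I}^-}}
\newcommand{\Ipl}{\ensuremath{\mathrm{I}^+}}
\newcommand{\IImin}{\ensuremath{\mathrm{II}^-}}
\newcommand{\IIpl}{\ensuremath{\mathrm{II}^+}}
\newcommand{\III}{\ensuremath{\mathrm{III}}}

\title{A short proof that untangling knots is W[P]-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Legrand-Duchesne, Rai and Tancer proved that it is W[P]-complete to decide whether a knot diagram with $n$ crossings can be untangled by at most $(n+k)/2$ Reidemeister moves, where the parameter is the defect $k$. We give a short proof of this theorem.

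For membership, we justify a variant of their greedy algorithm by a single exchange argument. For hardness, we give a new reduction, from \textsc{Weighted monotone circuit satisfiability}. The diagrams it produces have writhe $k$, so only moves that remove crossings need to be considered, and these are controlled by winding numbers.
\end{abstract}

\section{Introduction}

The \emph{unknot recognition problem} asks whether a given knot diagram represents the trivial knot. Haken~\cite{haken} showed that it is decidable, and it is now known to lie in NP~\cite{hlp} and in co-NP~\cite{lackenby21}. The most direct certificate of triviality is a sequence of Reidemeister moves that removes all crossings. By a theorem of Lackenby~\cite{lackenby15}, polynomially many moves always suffice.

Finding a shortest such sequence is NP-hard, as shown by de~Mesmay, Rieck, Sedgwick and Tancer~\cite{dmrst}; Koenig and Tsvietkova~\cite{kt} obtained a related result for diagrams of unlinks. Legrand-Duchesne, Rai and Tancer~\cite{lrt} then determined the parameterized complexity of the problem. The purpose of this paper is to give a much shorter proof of their theorem. We begin with the definitions needed to state it.

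\paragraph{Diagrams and Reidemeister moves.}
A \emph{diagram} is a generic piecewise linear closed curve $S^1\to\R^2$, with a choice of the upper strand at each crossing. Diagrams are taken up to isotopy of the plane, and $U$ is the one with no crossings. We write \Imin\ and \IImin\ for the Reidemeister moves that remove one and two crossings, \Ipl\ and \IIpl\ for their inverses, and \III\ for the third move. The result of applying a move $m$ to $D$ is $D(m)$. An \emph{untangling} of $D$ is a sequence of moves that turns $D$ into $U$.

\paragraph{Parameterization via defect.}
A diagram with $n$ crossings needs at least $n/2$ moves. The \emph{defect} of an untangling with $\ell$ moves is $2\ell-n$; this notion comes from~\cite{dmrst}.

\begin{problem*}[\textsc{Unknotting via defect}] \

\begin{tabular}{ll}
\textsc{Input} & A knot diagram $D$ and an integer $k\ge 0$.\\
\textsc{Parameter} & $k$.\\
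\textsc{Question} & Does $D$ have an untangling of defect at most $k$?
\end{tabular}
\end{problem*}

\begin{theorem}[Legrand-Duchesne, Rai and Tancer~\cite{lrt}]\label{t:main}
\textsc{Unknotting via defect} is W[P]-complete.
\end{theorem}

Beyond elementary facts about plane curves, our proof uses one outside result, the W[P]-hardness of weighted satisfiability for monotone circuits.

For W[P]-membership we keep the plan of~\cite{lrt}: guess a few crossings to protect, and perform \IImin\ moves greedily on the others. There, correctness is derived from three swapping lemmas and two corollaries on rearranging long sequences of moves. We compare the greedy move with the \emph{first} move of an untangling only. The two moves either commute or give the same diagram, and induction does the rest. This is the familiar diamond argument of Newman~\cite{newman}; it is related to the uniqueness of minimal doodles~\cite{khovanov} and of link diagrams that are minimal under moves I and II~\cite{sasaki}. Sections~\ref{s:moves}--\ref{s:rearrange} contain this half of the proof.

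For W[P]-hardness, the proof in~\cite{lrt} encodes a doubled instance of \textsc{Minimum axiom set} by Brunnian links. It bounds the defect through weights on crossings, a boosting lemma and a case analysis of clasps with 32 crossings. Our reduction, in Section~\ref{s:hardness}, needs none of these. It rests on two ideas.
\begin{itemize}
\item The diagram has writhe exactly $k$. The whole budget must then be spent on \Imin\ moves, so \Ipl, \IIpl\ and \III\ moves never occur.
\item Each gate of a circuit is a disk, and the only gadget is one disk covering a place where two others cross. The covering disk can be withdrawn once either of the other two is gone. A winding number shows that it is stuck otherwise.
\end{itemize}
Several ingredients have earlier sources. Retracting fingers by \IImin\ moves, and paying one \Imin\ move to release a finger, are used in~\cite{lrt}. Examining the first crossing to disappear from a well-chosen set is an idea of~\cite{dmrst}. That the writhe bounds the number of moves of type I is classical; see for instance~\cite{hn}. Our gadget is close in spirit to the Borromean doodle of Fenn and Taylor~\cite{ft}.

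As in~\cite{lrt}, it is convenient to distribute the defect among the moves. The \emph{weight} $w(m)$ of a move $m$ is $2$ plus the change it makes to the number of crossings. Thus \IImin, \Imin, \III, \Ipl\ and \IIpl\ moves have weights $0,1,2,3$ and $4$, respectively. The changes along an untangling add up to $-n$, which gives the following.

\begin{observation}\label{o:weight}
The defect of an untangling is the total weight of its moves.
\end{observation}

\subsection{The class W[P]}

A parameterized problem is in W[P] if, for some computable $f$ and some constant $c$, a nondeterministic Turing machine decides its instances of size $s$ and parameter $k$ in time $f(k)s^c$ with at most $f(k)\log s$ nondeterministic steps. Hardness is meant with respect to FPT-reductions; see~\cite{fg}. Our reduction runs in polynomial time and keeps the parameter unchanged, so it is an FPT-reduction under any of the usual definitions.

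\subsection{An algorithm for W[P]-membership}\label{ss:algorithm}

The algorithm keeps some of the crossings \emph{marked}. A crossing keeps its status as long as it exists, and every crossing created by a move is marked. A \IImin\ move is \emph{greedy} if it removes two unmarked crossings.

\medskip
\noindent\textsc{MarkedGreedy}$(D,k)$:
\begin{enumerate}
\setcounter{enumi}{-1}
\item Guess at most $3k$ crossings of $D$ and mark them. Set $b:=k$.
\item If $b<0$, reject. Otherwise, if $D=U$, accept.
\item If $D$ admits a greedy move, perform any one such move and go to step 1.
\item Otherwise guess an arbitrary move $m$, perform it, decrease $b$ by $w(m)$, and go to step 1.
\end{enumerate}

\section{Diagrams and Reidemeister moves}\label{s:moves}

\paragraph{Edges, faces and loci.}
The crossings cut a diagram into \emph{edges}, and the components of its complement are its \emph{faces}. A \emph{monogon}, \emph{bigon} or \emph{triangle} is a bounded face whose closure is a disk with one, two or three crossings on its boundary. These crossings are its \emph{corners}.

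A \Imin\ move removes a monogon. A \IImin\ move removes a bigon that is \emph{reducible}, meaning that one side is the upper strand at both corners. A \III\ move flips a suitable triangle, and we regard the three corners as surviving the move. In these cases the \emph{locus} of the move is the closed face. The locus of a \Ipl\ move is the point of an edge where the kink is added. A \IIpl\ move pushes a finger along an arc that crosses a face and joins interior points of two edges, possibly the same edge; this arc is its locus.

Every move can be carried out in an arbitrarily small neighborhood of its locus. Hence two moves with disjoint loci can be performed in either order, with the same result.

\paragraph{Encoding.}
We store a diagram as a plane graph, given by its rotation system, its outer face and the crossing information. A move is specified by at most two edges and a bounded number of further bits. (For a \IIpl\ move, these give the sides of the edges, the upper strand, the order of the two points if they share an edge, and the way around the diagram if the face is unbounded.) So a diagram with $n\ge1$ crossings admits $O(n^2)$ moves, and they can be listed and performed in polynomial time.

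\paragraph{Legal moves.}
A move in a marked diagram is \emph{legal} if it is
\begin{itemize}
\item any \IImin\ move; or
\item a \Imin\ or \III\ move at a face whose corners are all marked; or
\item a \Ipl\ or \IIpl\ move such that each edge on which it is performed has a marked endpoint.
\end{itemize}
An untangling is legal if all of its moves are. Marking more crossings never makes a legal untangling illegal.

\begin{lemma}\label{l:marks}
If $D$ has an untangling of defect at most $k$, then it has a legal one after a suitable set of at most $3k$ crossings is marked.
\end{lemma}

\begin{proof}
Stop the untangling when it first reaches $U$, so that every edge along the way has endpoints. At most $k$ of its moves are not \IImin\ moves. Each of them is legal provided that some set of at most three crossings is marked. Mark those of these crossings that belong to $D$. The others are marked when they are created.
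\end{proof}

The next theorem says that step 2 of the algorithm does no harm. It is our counterpart of the rearrangement theorem of~\cite{lrt}, and we prove it in Section~\ref{s:rearrange}.

\begin{theorem}\label{t:greedy}
Let $\widetilde m$ be a greedy move in a marked diagram $D$. If $D$ has a legal untangling of defect $d$, then so does $D(\widetilde m)$.
\end{theorem}

\section{W[P]-membership modulo Theorem~\ref{t:greedy}}

\begin{proof}[Proof of membership in Theorem~\ref{t:main}]
An accepting run of \textsc{MarkedGreedy} performs an untangling of total weight at most $k$. Conversely, suppose that such an untangling exists. We find a run in which the current diagram always has a legal untangling of defect at most $b$. Lemma~\ref{l:marks} provides the guess in step 0. Step 2 preserves the property by Theorem~\ref{t:greedy}. In step 3 we guess the first move of such a legal untangling. This run never rejects, so it accepts provided that it stops.

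Now consider any run on a diagram with $n$ crossings. Apart from a last move that makes $b$ negative, it performs at most $k$ moves of positive weight. These create at most $2k$ crossings, so at most $5k$ crossings are marked in total. A \IImin\ move guessed in step 3 is not greedy, and hence removes a marked crossing. Therefore step 3 is executed at most $6k+1$ times. Step 2 is executed at most $n/2$ times, and all diagrams have $O(n+k)$ crossings. So the run stops in time polynomial in $n+k$, and it guesses $O((k+1)\log(n+k+2))$ bits.
\end{proof}

\section{Rearranging \texorpdfstring{\IImin}{II-} moves}\label{s:rearrange}

\begin{proof}[Proof of Theorem~\ref{t:greedy}]
We use induction on the length of the given untangling. Let $m$ be its first move, and let $\Delta$ be the closed bigon of $\widetilde m$.

Suppose first that the locus of $m$ is disjoint from $\Delta$. Then $\widetilde m$ is still a greedy move in $D(m)$. By induction, $D(m)(\widetilde m)=D(\widetilde m)(m)$ has a legal untangling of defect $d-w(m)$. The move $m$ is legal in $D(\widetilde m)$, because $\widetilde m$ creates no crossing and removes no marked one. Putting $m$ in front gives the required untangling.

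Now suppose that the locus of $m$ meets $\Delta$. A closed face that meets $\Delta$ contains a corner of $\Delta$, and a \Ipl\ or \IIpl\ move whose locus meets $\Delta$ is performed on a side of $\Delta$. The corners of $\Delta$ are unmarked and $m$ is legal, so $m$ is a \IImin\ move whose bigon shares a corner $x$ with $\Delta$. If this bigon is $\Delta$, we simply drop $m$ from the untangling.

Otherwise, let $m$ remove $x,y$ and let $\widetilde m$ remove $x,z$. The two bigons differ in their upper sides or in their lower sides. If $y=z$, these two different sides would close up to a proper component of the knot, which is impossible. So $y\neq z$, the bigons have no common side, and they lie in opposite quadrants at $x$. Near their union, $D$ consists of two strands twisted in the pattern $\sigma\sigma^{-1}\sigma$, with crossings $y,x,z$. Either move leaves the same single half-twist $\sigma$. Thus $D(m)$ and $D(\widetilde m)$ are the same diagram, with $z$ in the former corresponding to $y$ in the latter. Since $z$ is unmarked, every mark of $D(m)$ is present in $D(\widetilde m)$. The moves after $m$ therefore give a legal untangling of $D(\widetilde m)$, of defect $d-w(m)=d$.
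\end{proof}

\section{W[P]-hardness}\label{s:hardness}

\subsection{Monotone circuits}

A Boolean circuit is \emph{monotone} if its gates are AND and OR gates. A set of inputs \emph{satisfies} the circuit if the output is true when exactly these inputs are true.

\begin{problem*}[\textsc{Weighted monotone circuit satisfiability}] \

\begin{tabular}{ll}
\textsc{Input} & A monotone circuit $C$ and an integer $k\geq 0$.\\
\textsc{Parameter} & $k$.\\
\textsc{Question} & Is $C$ satisfied by some set of $k$ inputs?
\end{tabular}
\end{problem*}

This problem is W[P]-complete~\cite{adf}; see also~\cite[Chapter~3]{fg}.

\paragraph{Preprocessing.}
Let $C$ have $N$ inputs. After propagating constants and deciding trivial instances directly, we may assume that $C$ contains no constants and that $1\le k<N$. By monotonicity, it is then equivalent to ask for at most $k$ inputs. We may also assume that each gate has exactly two arguments, and that these are distinct. We modify $C$ in three steps.
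\begin{enumerate}
\item Replace the $j$th input by the OR of new inputs $x_{1,j},\dots,x_{k+1,j}$, computed by binary gates. Put $X_i:=\{x_{i,1},\dots,x_{i,N}\}$ and $X:=X_1\cup\dots\cup X_{k+1}$.
\item Duplicate the output gate, and let the new output $o$ be the OR of the two copies.
\item For each $x\in X$, add a \emph{buffer} gate $x'$ that copies the value of $x$ and takes over all uses of $x$.
\end{enumerate}
Call the result $C'$, let $G$ be its set of gates, and call the elements of $V:=X\cup G$ \emph{nodes}. If $k$ inputs satisfy $C$, then $C'$ is satisfied by a set that has one element in each of $X_1,\dots,X_k$ and none in $X_{k+1}$. If at most $k$ inputs satisfy $C'$, then at most $k$ inputs satisfy $C$.

\paragraph{Locks.}
Each gate receives one or two pairs of nodes, called its \emph{locks}:
\begin{center}
\begin{tabular}{ll}
the buffer $x'$ & has the lock $\{x,o\}$;\\
an OR gate with arguments $a,b$ & has the lock $\{a,b\}$;\\
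an AND gate with arguments $a,b$ & has the locks $\{a,o\}$ and $\{b,o\}$.
\end{tabular}
\end{center}
Locks of different gates count as different, even if they are equal as pairs. The two members of a lock are distinct, neither is the gate that owns the lock, and at least one is a gate. The two locks of an AND gate are different pairs.

\begin{lemma}\label{l:locks}
Let $A\subseteq X$.
\begin{enumerate}[(i)]
\item If $A$ satisfies $C'$, then the gates can be listed so that every lock of every gate contains an element of $A$ or an earlier gate.
\item If not, there is a set $F\subseteq V$ with $F\cap X=X\setminus A$ and $o\in F$ such that every gate in $F$ has a lock contained in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), list the true gates in topological order, and then the false gates in topological order. Each lock of a true gate contains a true argument of that gate. Each lock of a false gate either contains the true gate $o$ or consists of two earlier gates. For (ii), let $F$ be the set of false nodes.
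\end{proof}

\subsection{Construction of the reduction}

The diagram will be the union of the boundaries of some disks in the plane. We describe the disks first.

\paragraph{Hubs.}
Partition $V$ into groups $V_1,\dots,V_h$, where $h=k+1+|G|$. The first groups are $X_1,\dots,X_k$, then every gate forms a group by itself, and the last group is $X_{k+1}$. In the lower half-plane, place a row of disks $H_1,\dots,H_h$, the \emph{hubs}, each with its top side on the horizontal axis. They are disjoint, except that $H_i$ touches $H_{i+1}$ at one point $c_i$. Give each $v\in V_i$ its own \emph{root} $r_v$ on the top side of $H_i$; see Figure~\ref{f:hubs}. Since $N\ge2$, every hub carries at least three of the points $c_i$ and $r_v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \i/\x in {1/0,2/2,3/4,4/6}{
 \draw[fill=black!10] (\x,-.4) -- (\x+.3,0) -- (\x+1.7,0) -- (\x+2,-.4) -- (\x+1.7,-.8) -- (\x+.3,-.8) -- cycle;
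 \node at (\x+1,-.4) {$H_{\i}$};}
\foreach \x in {0.6,1.4,3,5,6.6,7.4}{
 \draw[fill=black!10] (\x,0) -- (\x-.15,.4) -- (\x-.15,1.1) -- (\x,1.5) -- (\x+.15,1.1) -- (\x+.15,.4) -- cycle;
 \fill (\x,0) circle (1.4pt);
 \node at (\x+.27,.15) {\scriptsize $-$};}
\foreach \x in {0.6,1.4,6.6,7.4}{
 \draw[fill=black!10] (\x,1.68) circle (.18);
 \fill (\x,1.5) circle (1.4pt);
 \node at (\x+.27,1.42) {\scriptsize $+$};}
\foreach \x in {2,4,6}{
 \fill (\x,-.4) circle (1.4pt);
 \node at (\x,-.8) {\scriptsize $+$};}
\end{tikzpicture}
\caption{The pattern of touching disks, for $k=1$, $N=2$ and with only two gates shown. Each dot becomes a crossing of the indicated sign. In the actual diagram, the disks of the gates are stretched across other disks.}
\label{f:hubs}
\end{figure}

\paragraph{Wires and tails.}
Give each lock its own horizontal strip in the upper half-plane. The \emph{wire} of a node $v$ is a polygonal arc that starts at $r_v$ and climbs through all the strips. Wires are vertical, with one exception for each lock. In the strip of the lock $\{a,b\}$, the wire of a member that is a gate swings sideways across the wire of the other member and back, climbing all the time. One of their two intersections in this strip is the \emph{site} of the lock.

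For each lock of a gate $g$, attach a \emph{tail} to the upper end of the wire of $g$. The tail runs back down close to this wire, on the side where the site lies, until it reaches the height of the site. Then it goes horizontally to the site and ends there. If two tails of $g$ are on the same side, the one going lower stays closer to the wire. Thus the wire of a node and its tails, if any, form an embedded tree. After a small perturbation, different trees meet only in transverse double points and in the sites. At a site, two wires cross and one tail ends.

\paragraph{The disks of the nodes.}
Thicken the tree of $v$ to a thin disk $B_v$ that touches its hub at $r_v$ only. If $v$ is a gate, enlarge $B_v$ by a \emph{head} at the end of each tail. This is a small round disk centered at the site, much wider than the thickened wires. If $v$ is an input, add a separate small \emph{cap} disk that touches the upper end of $B_v$ at one point $t_v$. The construction has the following properties; see Figure~\ref{f:lock}.
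\begin{enumerate}[(P1)]
\item Hubs and caps meet other disks only at the touching points $c_i$, $r_v$, $t_v$. The disks $B_x$ of the inputs are pairwise disjoint.
\item At the site of a lock $\{a,b\}$ of $g$, the disks $B_a$ and $B_b$ overlap in a small \emph{square} in the interior of $B_g$. Two opposite sides of the square lie on $\partial B_a$, and the other two on $\partial B_b$. The corners of the squares of the locks of $g$ are the only points in the interior of $B_g$ where two boundaries meet. The interior of the disk of an input contains no such points.
\item The square of a lock $\{a,b\}$ separates $B_a$ into a part containing $r_a$ and a \emph{far part}. The far part contains $t_a$ if $a$ is an input, and all heads of $a$ if $a$ is a gate.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[black!12] (.15,.15) -- (2.816,.15) arc (167.63:-167.63:.7) -- (.15,-.15) -- cycle;
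\draw[thick] (-2,.15) -- (2.816,.15) arc (167.63:-167.63:.7) -- (-2,-.15);
\draw (-.15,-1.5) -- (-.15,1.5);
\draw (.15,-1.5) -- (.15,1.5);
\draw (145:1) arc (145:485:1);
\draw (125:1) -- ++(135:.8);
\draw (145:1) -- ++(135:.8);
\foreach \x in {-0.15,0.15}{\foreach \y in {-0.15,0.15}{\fill (\x,\y) circle (1.4pt);}}
\begin{scope}[shift={(3.5,0)},rotate=45]
\foreach \s in {-0.1,0.1}{\draw (-1.1,\s) -- (1.1,\s); \draw (\s,-1.1) -- (\s,1.1);}
\foreach \x in {-0.1,0.1}{\foreach \y in {-0.1,0.1}{\fill (\x,\y) circle (1.4pt);}}
\end{scope}
\node[left] at (-2,0) {to $r_a$};
\node[above] at (1.9,.15) {$B_a$};
\node[right] at (.15,1.35) {$B_b$};
\node at (-.52,-.52) {$B_g$};
\end{tikzpicture}
\caption{A lock $\{a,b\}$ of $g$, schematically. The far part of $B_a$ is shaded. Here $a$ is a gate, so the far part covers the square of a lock of $a$.}
\label{f:lock}
\end{figure}

\paragraph{The diagram.}
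Take the union of the boundaries of all the disks, and regard each touching point as a crossing. The disks touch in the pattern of a tree, and each such crossing merges two closed curves into one. So we obtain a single closed curve. Choose the upper strands so that every $r_v$ is a negative crossing, while every $c_i$ and every $t_x$ is positive. For the remaining crossings, fix a linear order on $V$, and let $\partial B_u$ pass over $\partial B_v$ whenever $u>v$. This is the diagram $D=D(C,k)$. The trees consist of polynomially many segments, and $D$ can be computed in polynomial time.

Let $\lambda_v$ be the loop of $D$ that leaves the hub at $r_v$ and ends when it returns to $r_v$. It consists of $\partial B_v$ and, if $v$ is an input, the boundary of the cap.

Recall that the \emph{writhe} of a diagram is the sum of the signs of its crossings. Moves of types II and III preserve it, and a move of type I changes it by one. Recall also that a bigon is reducible exactly when its corners have opposite signs.

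\begin{observation}\label{o:writhe}
The writhe of $D$ is $k$.
\end{observation}

\begin{proof}
For $u>v$, the loop $\lambda_u$ is above $\lambda_v$ wherever they cross. So the signs of these crossings add up to the algebraic intersection number of two closed plane curves, which is $0$. The crossings $c_i$, $t_x$ and $r_v$ contribute $(h-1)+|X|-|V|=k$.
\end{proof}

\subsection{A small satisfying set implies small defect}

\begin{proposition}\label{p:yes}
If $k$ inputs satisfy $C$, then $D$ has an untangling of defect $k$.
\end{proposition}

\begin{proof}
Let $A$ satisfy $C'$, with one element in each of $X_1,\dots,X_k$ and none in $X_{k+1}$. Remove the crossings $t_x$ with $x\in A$ by $k$ moves of type \Imin. All further moves will be \IImin\ moves, so the defect will be $k$.

Suppose that $\lambda_v=\partial B_v$ and that no crossing lies in the interior of $B_v$. Then the other loops meet $B_v$ in disjoint chords. If there are any, take an innermost chord cutting off a part of $B_v$ that misses $r_v$. This part is a bigon between $\lambda_v$ and one other loop, and it is reducible because one of the two loops is always above the other. Remove it by pushing $\partial B_v$ across the chord. This shrinks $B_v$ and changes no other disk. Repeating the step, we \emph{retract} $B_v$ until $r_v$ is the only crossing on $\lambda_v$.

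By (P2), we can retract $B_x$ for every $x\in A$. Next we go through the gates in the order of Lemma~\ref{l:locks}(i). When we reach $g$, each of its locks has a retracted member, so the corners of its squares have disappeared. By (P2), we can retract $B_g$ too.

Now (P1) shows that for each $x\in X\setminus A$, the disk $B_x$ is a bigon with corners $r_x$ and $t_x$. These have opposite signs, and we remove them. After that, each of $H_1,\dots,H_{h-1}$ carries exactly one root, and $H_h$ carries none. So $H_1$ is a bigon whose corners are a negative root and the positive crossing $c_1$. Removing it turns $H_2$ into such a bigon, and so on. The removal of $H_{h-1}$ leaves $U$.
\end{proof}

\subsection{Small defect implies a small satisfying set}

We first see what kind of moves can occur.

\begin{lemma}\label{l:decreasing}
An untangling of $D$ of defect at most $k$ consists of \IImin\ moves and exactly $k$ moves of type \Imin, each of which removes a positive crossing.
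\end{lemma}

\begin{proof}
A move $m$ lowers the writhe by at most $w(m)$. Equality holds only for \IImin\ moves and for \Imin\ moves at positive crossings. By Observations~\ref{o:weight} and~\ref{o:writhe}, the writhe drops by $k$ in total, while the total weight is at most $k$. So equality holds for every move.
\end{proof}

We carry out each \Imin\ or \IImin\ move as a homotopy of the map $S^1\to\R^2$ inside a small disk around its locus. This disk contains only the crossings being removed, so the surviving crossings and their preimages in $S^1$ do not move. An arc between surviving crossings can thus be followed through the moves, as the image of a fixed interval of $S^1$. No such homotopy sweeps across a surviving crossing, and we get the following.

\begin{observation}\label{o:winding}
Under a sequence of \Imin\ and \IImin\ moves, a closed curve made of arcs between surviving crossings keeps its winding number about every surviving crossing that is not on it.
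\end{observation}

\begin{proposition}\label{p:no}
If $D$ has an untangling of defect at most $k$, then at most $k$ inputs satisfy $C$.
\end{proposition}

\begin{proof}
Let $A$ be the set of all $x\in X$ such that $t_x$ is removed by a \Imin\ move. By Lemma~\ref{l:decreasing}, $|A|\le k$, so it suffices to show that $A$ satisfies $C'$. Suppose that it does not, and take $F$ from Lemma~\ref{l:locks}(ii). Let $Q$ consist of
\begin{itemize}
\item all the crossings $c_i$ and $r_v$;
\item the crossings $t_x$ with $x\in F\cap X$; and
\item the corners of the squares of all locks contained in $F$.
\end{itemize}
Let $m$ be the first move that removes a crossing $p\in Q$, and let $D'$ be the diagram to which $m$ is applied. All of $Q$ is present in $D'$. In particular, the roots are present, so each edge of $D'$ either lies in a single loop $\lambda_v$ or is one of the original edges on the boundary of a hub. If $m$ is a \Imin\ move, then some edge joins $p$ to itself. If $m$ is a \IImin\ move, then the two sides of its bigon join $p$ to another crossing $p'$, and they use different strands at both corners. We obtain a contradiction for each kind of crossing in $Q$.

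\medskip
Case 1: $p=c_i$. Every hub has at least three crossings on its boundary, and $H_i$ and $H_{i+1}$ share only $c_i$. So the four edges at $c_i$ lead to four different crossings other than $c_i$, and $m$ cannot exist.

\medskip
Case 2: $p=r_v$, or $p=t_v$ with $v\in F\cap X$. Roots are negative and $F\cap A=\emptyset$, so $m$ is a \IImin\ move. The two hub edges at $r_v$ lead to two different crossings that are not on $\lambda_v$, while all other edges at $r_v$ or $t_v$ lie in $\lambda_v$. Hence both sides of the bigon lie in $\lambda_v$, and $\lambda_v$ visits each of $p$ and $p'$ twice. It follows that $v$ is an input and $\{p,p'\}=\{r_v,t_v\}$. As $t_v$ is removed by a \IImin\ move, $v\notin A$. So the lock $\{v,o\}$ is contained in $F$. By (P3), every arc of $\lambda_v$ from $r_v$ to $t_v$ passes through corners of the square of this lock. These corners are in $Q$, so no such arc is an edge of $D'$.

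\medskip
Case 3: $p$ is a corner of the square of a lock $\{a,b\}\subseteq F$ of a gate $g$. The two strands at $p$ belong to different loops. So $m$ is a \IImin\ move, its bigon has one side $\alpha$ in $\lambda_a$ and one side $\beta$ in $\lambda_b$, and $p'$ is a crossing of $\lambda_a$ with $\lambda_b$.

The edge $\alpha$ is disjoint from $\lambda_g$, so in $D'$ the loop $\lambda_g$ has the same winding number about $p$ and $p'$. By Observation~\ref{o:winding}, the same is true in $D$. Thus $p'$ lies in the interior of $B_g$. By (P2), and since no other lock of $g$ is the pair $\{a,b\}$, the crossing $p'$ is a corner of the same square as $p$.

The four corners and the root cut $\lambda_a$ into five arcs: two that end at $r_a$, two sides of the square, and the \emph{far arc}, which goes around the far part of $B_a$. All five cutting points are in $Q$, so the edge $\alpha$ is a side of the square or the far arc of $\lambda_a$. Likewise, $\beta$ is a side of the square or the far arc of $\lambda_b$. Two of these six arcs have the same endpoints only if one is a far arc and the other is the side of the square that closes it up. By symmetry, we may assume that $\alpha$ is the far arc of $\lambda_a$ and that $\beta$ is this side.

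If $a$ is an input, then $\alpha$ passes through $t_a\in Q$, so it is not an edge. If $a$ is a gate, then it has a lock contained in $F$. Let $q\in Q$ be a corner of the square of that lock. In $D$, the curve $\alpha\cup\beta$ is the boundary of the far part of $B_a$, so by (P3) it winds once around $q$. By Observation~\ref{o:winding}, it still does so in $D'$. But in $D'$ it bounds the bigon of $m$, which has no crossing in its interior. This is the final contradiction.
\end{proof}

Propositions~\ref{p:yes} and~\ref{p:no} show that $(C,k)\mapsto(D(C,k),k)$ is a reduction from \textsc{Weighted monotone circuit satisfiability} to \textsc{Unknotting via defect}. This proves W[P]-hardness and completes the proof of Theorem~\ref{t:main}.

\paragraph{A by-product.}
The diagram $D(C,k)$ always represents the unknot. Indeed, the set $X$ satisfies $C'$, so after removing all the crossings $t_x$ we can retract every disk $B_v$, and \Imin\ moves then remove the remaining crossings. The reduction runs in polynomial time, and \textsc{Vertex cover} is a special case of the circuit problem. So Section~\ref{s:hardness} also reproves the NP-hardness theorem of~\cite{dmrst} on the number of moves needed to untangle a diagram of the unknot.

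\end{document}
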